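\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\height}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\baselineskip=15pt

\title{Multiplicity sequence and Rees' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020 {\em Mathematics Subject Classification}. Primary 13B22, 13H15; Secondary 13A30, 13D40}
\keywords{Multiplicity sequence, Segre numbers, Hilbert-Samuel multiplicity, integral dependence, Artin-Rees lemma}

\begin{abstract}
We give a short proof of the theorem of Polini, Trung, Ulrich, and Validashti that the multiplicity sequence detects integral dependence of arbitrary ideals in an equidimensional and universally catenary Noetherian local ring $(R,\m)$. We show that for large $n$ the Hilbert-Samuel multiplicity of $I+\m^n$ is a polynomial in $n$ whose coefficients form the multiplicity sequence of $I$. This follows from the Artin-Rees lemma, and it reduces the theorem to the $\m$-primary case settled by Rees. The same formula yields the principle of specialization of integral dependence.
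\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that the numerical criterion for integral dependence of arbitrary ideals follows, by an elementary argument, from the classical criterion for zero-dimensional ideals.

Let $(R,\m)$ be an equidimensional and universally catenary Noetherian local ring of dimension $d$, and let $I\subset J$ be ideals. In 1961, Rees \cite{R61} showed that for $\m$-primary ideals the equality $e(I)=e(J)$ of Hilbert-Samuel multiplicities forces $J$ to be integral over $I$. B\"oger \cite{B} treated equimultiple ideals in 1969. The later criteria of Flenner and Manaresi \cite{FM} and of Katz and Validashti \cite{KV} apply to all ideals, at the price of comparing multiplicities in the localizations of $R$.

A substitute for $e(I)$ that involves no localization is the multiplicity sequence $c_0(I),\ldots,c_d(I)$ of Achilles and Manaresi \cite{AM97}. In the analytic setting it agrees with the sequence of Segre numbers \cite{AR}, and there Gaffney and Gassler \cite{GG} proved in 1999 that it detects integral dependence. For general local rings, Ciuperc\u a \cite{C} showed that the sequence depends only on the integral closure. The converse was a conjecture until 2020, when Polini, Trung, Ulrich, and Validashti \cite[4.2]{PTUV} proved that
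\begin{center}
\emph{$J$ is integral over $I$ as soon as $c_i(I)\le c_i(J)$ for $0\le i\le d$.}
\end{center}

Their proof, like that of Gaffney and Gassler, applies a specialization theorem to the family of ideals $I+tJ$. The specialization theorem \cite[3.3]{PTUV} is obtained by induction on the analytic spread from a length formula for the $c_i$ in terms of general elements. The argument also needs elements that stay general in several localizations, Nagata's theorem on the behavior of multiplicities under localization, and McAdam's description of the associated primes of $\overline I$. Cid-Ruiz, Polini, and Ulrich \cite{CPU} developed the specialization theory further, and recently Cid-Ruiz and Cutkosky \cite{CC} gave a different proof and a refinement of the specialization theorem, using the geometry of the blowup.

The proof in this paper uses no families, general elements, or intersection theory, and no induction on the dimension or the analytic spread. It rests on the formula
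\begin{equation}\label{main}
e(I+\m^n)=c_0(I)\,n^d+c_1(I)\,n^{d-1}+\cdots+c_d(I)\qquad\text{for } n\gg0,
\end{equation}
which holds for every ideal in every Noetherian local ring (Theorem~\ref{formula}). We derive it from the definition of the $c_i(I)$ and one application of the Artin-Rees lemma. Given (\ref{main}), the inequalities $c_i(I)\le c_i(J)$ force $e(I+\m^n)=e(J+\m^n)$. Rees' theorem then makes $J+\m^n$ integral over $I+\m^n$, and the same Artin-Rees estimate allows us to remove $\m^n$. Ciuperc\u a's implication comes out as well, so we obtain the whole criterion (Theorem~\ref{ID}). As a supplement we deduce the principle of specialization of integral dependence (PSID) of \cite{PTUV} from B\"oger's theorem.

As far as we know, formula (\ref{main}) has not been recorded before, but it has close relatives. It is an algebraic counterpart of Massey's uniform L\^e-Iomdine formulas \cite[Chapter 4]{M}, which express the Milnor number of a function, perturbed by high powers of coordinates, through the L\^e numbers of the function. Bivi\`a-Ausina \cite{Bi} used the ideals $I+\m^n$ to extend mixed multiplicities to certain ideals of infinite colength. Passing from these ideals back to $I$ is a standard device in the theory of integral closure, usually in the form $\overline I=\bigcap_n\overline{I+\m^n}$ (see \cite[Section 6.8]{SH}); Proposition~\ref{descent} is an effective version of it.

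\section{Preliminaries}

This section fixes the notation and states the classical results that we use.

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d$, and $\lambda$ denotes length. An ideal $K$ of finite colength has the multiplicity
$$e(K)=e(K,R)=\lim_{s\to\infty}\frac{d!}{s^d}\,\lambda(R/K^s).$$
We allow the unit ideal, which is the only such ideal of multiplicity zero.

For ideals $I\subset J$, the ideal $J$ is \emph{integral} over $I$ if $J^{s+1}=IJ^s$ for some $s\ge0$. This is equivalent to $I$ and $J$ having the same integral closure. If the ideals have finite colength, then $e(I)\ge e(J)$, with equality when $J$ is integral over $I$. The converse is the one nonelementary ingredient in the proof of the criterion.

\begin{theorem}[{\bf Rees} {\cite{R61}, \cite[11.3.1]{SH}}]\label{Rees}
Assume that $R$ is equidimensional and universally catenary. If $I\subset J$ have finite colength and $e(I)=e(J)$, then $J$ is integral over $I$.
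\end{theorem}

A short known proof is recalled in Remark~\ref{Reesproof}.

Now let $I$ be any ideal and write $G_I(R)$ for its associated graded ring. Summing the Hilbert function of the bigraded ring $G_\m(G_I(R))$ over all bidegrees up to $(r,s)$ gives
$$h_I(r,s)=\sum_{v=0}^{s}\lambda\left(\frac{I^v}{\m^{r+1}I^v+I^{v+1}}\right).$$
This function is nondecreasing in each variable. For $r,s\gg0$ it is a polynomial of degree at most $d$, and the \emph{multiplicity sequence} $c_i(I)=c_i(I,R)$ is defined by writing the part of degree $d$ of this polynomial as
$$\sum_{i=0}^d\frac{c_i(I)}{(d-i)!\;i!}\;r^{d-i}s^i .$$
The definition is from \cite{AM97}, with the indexing of \cite{PTUV}. We need nothing else about these numbers.

\section{The key formula}

In this section we prove formula (\ref{main}). The ring $R$ is an arbitrary Noetherian local ring.

Let $I$ be an ideal and $\mathcal R=R[It]$ its Rees ring. The Artin-Rees lemma in $\mathcal R$ provides a positive integer $q$ such that $\m^{u+q}\mathcal R\cap I\mathcal R\subset\m^uI\mathcal R$ for all $u\ge0$. We write $q(I)$ for the least such integer. Reading the inclusion in degree $v$, we obtain
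\begin{equation}\label{AR}
\m^{u+n}I^v\cap I^{v+1}\subset\m^uI^{v+1}\qquad\text{for all } u,v\ge0 \text{ and } n\ge q(I).
\end{equation}

\begin{lemma}\label{cap}
Let $n\ge q(I)$ and $K=I+\m^n$. For all $a\ge0$ and $0\le v\le s$,
$$\m^aK^s\cap I^v=\m^aI^vK^{s-v}.$$
\end{lemma}

\begin{proof}
We use induction on $v$, the case $v=0$ being trivial. Suppose the equality holds for some $v<s$. Since $K^{s-v}=\m^{n(s-v)}+IK^{s-v-1}$, the modular law gives
$$\m^aK^s\cap I^{v+1}=\m^aI^vK^{s-v}\cap I^{v+1}
=\big(\m^{a+n(s-v)}I^v\cap I^{v+1}\big)+\m^aI^{v+1}K^{s-v-1}.$$
By (\ref{AR}) the first summand lies in $\m^{a+n(s-v-1)}I^{v+1}$, and hence in the second summand.
\end{proof}

\begin{theorem}\label{formula}
Let $(R,\m)$ be a Noetherian local ring of dimension $d$ and $I$ an ideal. For every $n\ge q(I)$,
$$e(I+\m^n)=\sum_{i=0}^d c_i(I)\,n^{d-i}.$$
\end{theorem}

\begin{proof}
Set $K=I+\m^n$ and filter $R/K^{s+1}$ by the images of the ideals $I^v$, $0\le v\le s+1$. The last image is zero. By Lemma~\ref{cap} with $a=0$, the factor of index $v\le s$ is
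$$\frac{I^v}{(K^{s+1}\cap I^v)+I^{v+1}}=\frac{I^v}{I^vK^{s+1-v}+I^{v+1}}=\frac{I^v}{\m^{n(s+1-v)}I^v+I^{v+1}}\,.$$
Adding these lengths over $0\le v\le s\le N$, and collecting the terms with the same value of $u=s-v$, we find
\begin{equation}\label{sum}
\sum_{s=0}^N\lambda(R/K^{s+1})=\sum_{u=0}^N h_I(nu+n-1,\,N-u).
\end{equation}

It remains to compare the two sides as $N\to\infty$, with $n$ fixed. The left side is $e(K)\binom{N+1}{d+1}+O(N^d)$. For the right side, choose $r_0$ so that $h_I(r,s)$ is a polynomial for $r,s\ge r_0$, and consider the difference
$$h_I(nu+n-1,\,N-u)-\sum_{i=0}^dc_i(I)\,n^{d-i}\binom{u}{d-i}\binom{N-u}{i}.$$
For $r_0\le u\le N-r_0$ it is given by a fixed polynomial in $u$ and $N-u$ of degree less than $d$. There are at most $2r_0$ other values of $u$, and for these it is $O(N^d)$, because the first term lies between $0$ and $h_I(nN+n-1,N)$. So the differences add up to $O(N^d)$. Since $\sum_{u=0}^N\binom{u}{d-i}\binom{N-u}{i}=\binom{N+1}{d+1}$ for every $i$, the right side of (\ref{sum}) equals
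$$\Big(\sum_{i=0}^dc_i(I)\,n^{d-i}\Big)\binom{N+1}{d+1}+O(N^d),$$
and the theorem follows.
\end{proof}

\section{Integral Dependence}

We first show that adding a high power of $\m$ has no effect on integral dependence.

\begin{proposition}\label{descent}
Let $(R,\m)$ be a Noetherian local ring, let $I\subset J$ be ideals, and let $n>q(J)$. Then $J$ is integral over $I$ if and only if $J+\m^n$ is integral over $I+\m^n$.
\end{proposition}

\begin{proof}
Write $H=J+\m^n$. As $I\subset J$, for every $s\ge0$ we have
$$H^{s+1}=J^{s+1}+\m^nH^s\qquad\text{and}\qquad(I+\m^n)H^s=IJ^s+\m^nH^s.$$
If $J^{s+1}=IJ^s$, these two ideals coincide. Conversely, suppose they coincide, and set $K=J+\m^{n-1}$. Then $J^{s+1}\subset IJ^s+\m^nH^s\subset IJ^s+\m K^{s+1}$. Since $n-1\ge q(J)$, Lemma~\ref{cap} with $a=1$ gives
$$J^{s+1}=IJ^s+(\m K^{s+1}\cap J^{s+1})=IJ^s+\m J^{s+1}.$$
Hence $J^{s+1}=IJ^s$ by Nakayama's lemma.
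\end{proof}

We can now prove the theorem of Polini, Trung, Ulrich, and Validashti \cite[4.2]{PTUV}.

\begin{theorem}[\bf Integral Dependence]\label{ID}
For ideals $I\subset J$ in a $d$-dimensional equidimensional and universally catenary Noetherian local ring $(R,\m)$, these conditions are equivalent$\,:$
\begin{enumerate}[$(1)$]
\item $c_i(I)\le c_i(J)$ for $0\le i\le d\,;$
\item $c_i(I)=c_i(J)$ for $0\le i\le d\,;$
\item $J$ is integral over $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n>\max\{q(I),q(J)\}$. If (3) holds, then $e(I+\m^n)=e(J+\m^n)$ by Proposition~\ref{descent}. According to Theorem~\ref{formula}, the polynomials $\sum c_i(I)X^{d-i}$ and $\sum c_i(J)X^{d-i}$ agree at every such $n$, which proves (2). Clearly (2) implies (1).

If (1) holds, Theorem~\ref{formula} gives $e(I+\m^n)\le e(J+\m^n)$. The opposite inequality holds because $I\subset J$. Thus $J+\m^n$ is integral over $I+\m^n$ by Theorem~\ref{Rees}, and (3) follows from Proposition~\ref{descent}.
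\end{proof}

This completes the proof of the criterion. The rest of the paper consists of complements.

\begin{remark}
The proof uses (1) only through the inequality $\sum c_i(I)\,n^{d-i}\le\sum c_i(J)\,n^{d-i}$ for a single $n>\max\{q(I),q(J)\}$. In particular, it suffices to assume that the sequence of $I$ is at most that of $J$ in the lexicographic order. The opposite lexicographic inequality holds for all $I\subset J$ in any Noetherian local ring, by Theorem~\ref{formula}. For earlier lexicographic comparisons see \cite{GG,CPU}.
\end{remark}

\begin{remark}\label{Reesproof}
To show how little lies behind Theorem~\ref{Rees}, we recall a proof along the lines of \cite{FM,SUV}. We may assume that $I\subset J$ are $\m$-primary and $d>0$. The ring $B=R[Jt]$ is universally catenary and equidimensional of dimension $d+1$. By a result of Ratliff \cite[proof of 3.8]{Ra}, passing to an associated graded ring of such a ring preserves equidimensionality and dimension; here this is applied at the homogeneous maximal ideal. So every minimal prime of $C=G_{(It)B}(B)$ has dimension $d+1$. The ring $C$ is standard bigraded over $R$, with
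$$C_{i0}=I^i\qquad\text{and}\qquad C_{ij}=I^iJ^j/I^{i+1}J^{j-1}\quad\text{for } j\ge1.$$
The ideal $D=\bigoplus_{j\ge1}C_{ij}$ has length $\lambda(J^s/I^s)$ in total degree $s$, and this length is $O(s^{d-1})$ because $e(I)=e(J)$. Thus $D$ has dimension at most $d$ as a $C$-module. It therefore vanishes locally at every minimal prime of $C$, and so it is nilpotent. This gives $J^s/IJ^{s-1}=C_{0s}=0$ for $s\gg0$.
\end{remark}

Our last result is the PSID of \cite[4.4]{PTUV}. In place of Rees' theorem it uses the following extension due to B\"oger \cite{B} (see also \cite[11.3.2]{SH}). Let $R$ be equidimensional and universally catenary, let $H\subset H'$ be proper ideals with the same radical, and assume that $H$ is generated by $\height H$ elements. If $e(H,R_\p)=e(H',R_\p)$ for every minimal prime $\p$ of $H$, then $H'$ is integral over $H$.

\begin{theorem}[\bf PSID]\label{PSID}
Let $T$ be a regular local ring with residue field $k$ and quotient field $L$, and let $(R,\m)$ be an equidimensional and universally catenary Noetherian local ring. Let $T\to R$ be a local homomorphism admitting a retraction $R\to T$ with kernel $\wp$. Set $S=k\otimes_TR$ and assume that $\delta:=\dim S$ equals $\dim R-\dim T$. Let $I\subset J$ be ideals of $R$ such that $\height IS>0$, the ideal $L\otimes_TJ$ is integral over $L\otimes_TI$, and
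$$c_i(I,S)\le c_i(I,R_\wp)\qquad\text{for } 1\le i\le\delta.$$
Then $J$ is integral over $I$.
\end{theorem}

\begin{proof}
We may assume that $I\ne R$ and, after replacing $T$ and $R$ by $T(z)$ and $R(z)$, that $k$ is infinite. Let $\underline t$ be the image in $R$ of a regular system of parameters of $T$. Then $S=R/(\underline t)$, $\m=\wp+(\underline t)$, and $\dim R_\wp=\delta$. As $R_\wp$ is a localization of $L\otimes_TR$, the ideal $J_\wp$ is integral over $I_\wp$. Moreover $c_0(I,S)=0$, since for fixed $s$ the function $h_{IS}(r,s)$ is a sum of Hilbert-Samuel functions of modules of dimension less than $\delta$.

Take $n\gg0$ and set $K=I+\wp^n$. In both $S$ and $R_\wp$, the ideal $\wp$ generates the maximal ideal. Theorem~\ref{formula} therefore gives $0<e(K,S)\le e(K,R_\wp)$. In particular $I\subset\wp$, and hence $J\subset\wp$.

Choose $\underline x=x_1,\ldots,x_\delta$ in $K$ so that $KS$ is integral over $(\underline x)S$. Then $\underline x,\underline t$ is a system of parameters of $R$. Every minimal prime $\p$ of $(\underline x)$ has height $\delta$, and $\wp$ is one of them. Summing over these primes, we have
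$$e(K,S)=e((\underline x),S)\ge e((\underline x,\underline t),R)
=\sum_{\p}e((\underline x),R_\p)\,e((\underline t),R/\p)
\ge e((\underline x),R_\wp)\ge e(K,R_\wp).$$
Here the first inequality says that the multiplicity does not drop modulo part of a system of parameters \cite[14.9]{Mat}, and the equality after it is the associativity formula for parameters \cite[24.7]{N}. Since $e(K,S)\le e(K,R_\wp)$, equality holds throughout. So $\wp$ is the only minimal prime of $(\underline x)$, and
$$e((\underline x),R_\wp)=e(K,R_\wp)=e(J+\wp^n,R_\wp).$$
By B\"oger's theorem, $J+\wp^n$ is integral over $(\underline x)$. As $(\underline x)\subset I+\m^n$, it follows that $J+\m^n$ is integral over $I+\m^n$, and Proposition~\ref{descent} finishes the proof.
\end{proof}

\end{document}
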